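\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Approximate current-vortex sheets]{Sharp well-posedness for approximate current-vortex sheets near the onset of instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal second order amplitude equation of Hunter and Thoo, which describes 2D incompressible current-vortex sheets close to the Kelvin--Helmholtz threshold. For periodic data of any size that satisfy the pointwise stability condition, we prove Hadamard well-posedness in $H^s\times H^{s-1}$ for every $s>5/2$. Both hypotheses are sharp: if $3/2<s\le5/2$, or if the stability condition fails, a generic datum has no solution in this space on any time interval. We also show that the linearly stable planar sheet is nonlinearly unstable, and that every nonzero periodic solution of the related first order equation for surface waves breaks down in finite time.
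\end{abstract}

\maketitle

\section{Introduction and main results}\label{int}

An ideal incompressible plasma of unit density in the plane obeys the equations of magneto-hydrodynamics (MHD)
\begin{equation}\label{mhd}
\begin{cases}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}-{\bf B}\cdot\nabla{\bf B}+\nabla q=0\,,\\
\partial_t{\bf B}+{\bf u}\cdot\nabla{\bf B}-{\bf B}\cdot\nabla{\bf u}=0\,,\\
{\rm div}\,{\bf u}={\rm div}\,{\bf B}=0\,,
\end{cases}
\end{equation}
for the velocity ${\bf u}$, the magnetic field ${\bf B}$ and the total pressure $q$. A \emph{current-vortex sheet} is a piecewise smooth solution whose front moves with the fluid, is tangent to ${\bf B}$, and carries no jump of $q$. The planar sheet separating the states ${\bf u}=(U^\pm,0)$, ${\bf B}=(B^\pm,0)$ is linearly stable when
\begin{equation}\label{syr}
|U^+-U^-|^2<2\left(|B^+|^2+|B^-|^2\right),
\end{equation}
and violently unstable under the opposite strict inequality. For the nonlinear local theory under conditions of this type see \cite{SWZ,LX}.

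Hunter and Thoo \cite{HT} considered states close to equality in \eqref{syr}. They found that, in a moving frame and on a slow time scale, the displacement $\vphi(t,x)$ of the front solves to leading order
\begin{equation}\label{eq}
\vphi_{tt}-\mu\vphi_{xx}=\left(\frac12\HH[\phi^2]_{xx}+\phi\vphi_{xx}\right)_{\!\!x},\qquad\phi=\HH[\vphi]\,.
\end{equation}
Here $\HH$ is the Hilbert transform, and $\mu\in\R$ is positive on the stable side of the threshold. They also observed that the linearization of \eqref{eq} is hyperbolic where
\begin{equation}\label{stab}
\mu-2\phi_x>0\,,
\end{equation}
and elliptic where $\mu-2\phi_x<0$. The same nonlinearity occurs in the equation
\begin{equation}\label{hiz}
\vphi_t+\frac12\HH[\phi^2]_{xx}+\phi\vphi_{xx}=0\,,
\end{equation}
which models Rayleigh waves \cite{HIZ} and surface waves in MHD \cite{AH}. Smooth solutions of \eqref{hiz} exist for short times \cite{H}, and numerical computations show that they form singularities.

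We consider \eqref{eq} on the torus $\T=\R/2\pi\mathbb Z$, with initial data
\begin{equation}\label{id}
(\vphi,\vphi_t)_{|t=0}=\Phi_0=(\vphi^{(0)},\vphi^{(1)})\,.
\end{equation}
The mean of $\vphi$ is affine in $t$ and does not enter the nonlinearity, so we take it to be zero. Let $\cH^s$ be the space of real pairs with zero mean in $H^s(\T)\times H^{s-1}(\T)$, and write $\Phi=(\vphi,\vphi_t)$. We always assume $s>3/2$, which is the range where $\phi_x$ is continuous. The data satisfying \eqref{stab} on $\T$ then form an open set $\cS^s\subset\cH^s$, which is empty unless $\mu>0$. A \emph{solution of class $\cH^s$} on $[0,T]$ is a distributional solution with $\Phi\in L^\infty(0,T;\cH^s)$.

The nonlinear Cauchy problem was first solved by Morando, Secchi and Trebeschi \cite{MST1}. Using the Nash--Moser theorem, they obtained for $\Phi_0\in\cS^{11}$ a local solution in $L^2(0,T;H^9)$. In \cite{MST2} they removed the loss of derivatives and reached $s\ge3$, for data that are small in $\cH^3$. Continuous dependence for $s\ge3$ was proved in \cite{MST3}. To our knowledge these are the best results available for \eqref{eq}.

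Our first theorem removes the smallness assumption and lowers the regularity.

\begin{theorem}\label{th1}
Let $s>5/2$ and $\Phi_0\in\cS^s$. Then \eqref{eq}, \eqref{id} has a maximal solution
\[
\vphi\in\bigcap_{j=0}^2C^j([0,T^*);H^{s-j}(\T))\,,\qquad0<T^*\le\infty\,,
\]
satisfying \eqref{stab} on $[0,T^*)\times\T$. It has the following properties.
\begin{itemize}
\item[(1)] Any solution of class $\cH^{s'}$, $s'>3/2$, with the same data coincides with $\vphi$ wherever both are defined.
\item[(2)] If $0<\delta\le\mu-2\HH[\vphi^{(0)}]_x\le1/\delta$ and $\Phi_0\ne0$, there is $C=C(s,\delta)$ such that $T^*>T:=(C\|\Phi_0\|_{\cH^s})^{-1}$ and $\|\Phi(t)\|_{\cH^s}\le C\|\Phi_0\|_{\cH^s}$ on $[0,T]$.
\item[(3)] If $T^*<\infty$, then
\[
\inf_{[0,T^*)\times\T}(\mu-2\phi_x)=0\qquad\text{or}\qquad\int_0^{T^*}\|\Phi(t)\|_{\cH^{5/2}}\,dt=\infty\,.
\]
In particular $T^*$ does not depend on $s$.
\item[(4)] For each $T<T^*$, the map $\Phi_0\mapsto\Phi$ is defined and continuous from a neighborhood of $\Phi_0$ in $\cH^s$ to $C([0,T];\cH^s)$.
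\end{itemize}
\end{theorem}

Neither hypothesis can be dropped, even if one asks only for existence. Recall that a set is \emph{meagre} if it is a countable union of nowhere dense sets.

\begin{theorem}\label{th2}
Let $\mu\in\R$ and $s>3/2$. Let $\cD^s\subset\cH^s$ be the set of data for which \eqref{eq}, \eqref{id} has a solution of class $\cH^s$ on some interval $[0,T]$, $T>0$.
\begin{itemize}
\item[(1)] The set $\cD^s\setminus\cS^s$ is meagre in $\cH^s$.
\item[(2)] If $s\le5/2$, the whole set $\cD^s$ is meagre in $\cH^s$.
\end{itemize}
\end{theorem}

Thus, up to a meagre set, $\cD^s$ equals $\cS^s$ for $s>5/2$ and is empty for $3/2<s\le5/2$. The next theorem shows that the time in Theorem \ref{th1}(2) has the optimal order, both for small and for large data.

\begin{theorem}\label{th3}
Let $\mu>0$ and $s>5/2$.
\begin{itemize}
\item[(1)] For every nonzero $\Psi\in\cH^s$ there is $L>0$ with the following property. If $\alpha>(7-2s)/6$ and $\eps>0$ is small enough, the solution with data $\eps\Psi$ satisfies
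\[
\|\Phi(t)\|_{\cH^s}>\eps^\alpha\qquad\text{for some }t<\min\{T^*,L/\eps\}\,.
\]
\item[(2)] For every $\eta>0$ there are smooth stable data with $\|\Phi_0\|_{\cH^s}\le\eta$ and $\|\Phi(t)\|_{\cH^s}\ge1/\eta$ for some $t<T^*$.
\item[(3)] Let $0\ne\vphi^{(0)}\in H^s(\T)$ satisfy \eqref{stab}, and let $\vphi^{(1)}=A\vphi^{(0)}$. There is $C>0$ such that $1/(CA)\le T^*\le C/A$ for all large $A>0$.
\end{itemize}
\end{theorem}

The mechanism behind Theorem \ref{th3}(1) is simplest for the first order equation. We are not aware of an earlier proof of breakdown for \eqref{hiz}.

\begin{theorem}\label{th4}
Let $s>3/2$, and let $\vphi\in L^\infty(0,T;H^s(\T))$ be a real solution of \eqref{hiz} with zero mean and $\vphi(0,\cdot)\ne0$. Then $T<2/\max_\T(-\phi(0,\cdot))$.
\end{theorem}

\begin{remark}
Theorem \ref{th2} is a statement about generic data and about solutions as regular as their data. Special data may have solutions. Theorem \ref{th3}(1) gives growth of every small perturbation, but we do not prove that $T^*<\infty$ for small data in \eqref{eq}.
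\end{remark}

The proofs rest on two facts. First, after harmonic extension to $\T\times(0,\infty)$, equation \eqref{eq} becomes the $p$-system projected on harmonic functions. The maximum principle then turns \eqref{stab} into coercivity of an exact energy. The representation of surface wave kernels by integrals over the depth is classical, see \cite{H,BC}. Second, the difference between \eqref{eq} and the local $p$-system is governed by a pointwise nonnegative quadratic expression. It turns out to be one of the expressions that Bauer, Kolev and Preston \cite{BKP}, following Castro and C\'ordoba, used for a different equation.

Section \ref{prbt} establishes these two facts. Section \ref{apriori} contains the energy estimates. Theorem \ref{th1} is proved in Section \ref{nlpb}, Theorem \ref{th2} in Section \ref{nonex}, and Theorems \ref{th3} and \ref{th4} in Section \ref{life}. Two commutator estimates are deferred to Appendix \ref{app}.

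\section{Preliminary results and basic tools}\label{prbt}

\subsection{Notations}
We set $\wh f(k)=\frac1{2\pi}\int_\T fe^{-ikx}dx$, so that $\HH$ has symbol $-i\,{\rm sgn}\,k$. The Sobolev and Wiener norms are
\[
\|f\|_r^2=\sum_k\max\{1,|k|\}^{2r}|\wh f(k)|^2\,,\qquad[f]_r=\sum_k\max\{1,|k|\}^r|\wh f(k)|\,.
\]
Splitting the sum at $|k|=N\ge1$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{interp}
[f]_j\le C\left(N^{j+\frac12-r_0}\|f\|_{r_0}+N^{j+\frac12-r_1}\|f\|_{r_1}\right),\qquad r_0<j+\tfrac12<r_1\,.
\end{equation}
For $r_0=j+\frac12$ this holds with the first power of $N$ replaced by $\log^{1/2}(e+N)$, as in \cite{BG}. For $f,g$ with zero mean, $\langle f,g\rangle$ is the inner product associated with $\|\cdot\|_{-1/2}$, and $\partial_x^{-1}f$ is the primitive with zero mean. Dots denote derivatives of functions of time alone, and primes denote perturbations.

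We use the following fact without further comment. If $F\in C^1([0,T]\times\T)$, then $Y(t)=\max_xF(t,x)$ is Lipschitz, and for almost every $t$ one has $\dot Y(t)=F_t(t,x)$ at every maximum point $x$.

\subsection{The quadratic operator}
For nonzero integers $\ell,m$ and $k=\ell+m$, put
\[
M=\max\{|k|,|\ell|,|m|\}=\tfrac12(|k|+|\ell|+|m|)\,.
\]
On functions with zero mean we define two symmetric bilinear operators by
\begin{equation}\label{defB}
\wh{\cB(f,g)}(k)=\sum_{\ell+m=k}\frac{|k|}{M}\,\wh f(\ell)\,\wh g(m)\,,\qquad\cR(f,g)=fg-\cB(f,g)\,.
\end{equation}
The symbol of $\cR$ is $0$ for $\ell m>0$, and $\min\{|\ell|,|m|\}/\max\{|\ell|,|m|\}$ for $\ell m<0$. The function $\cB(f,g)$ has zero mean. Since $|k|\le M$, the operator $\cB$ obeys the usual product estimates in the norms $[\cdot]_0$, $[\cdot]_1$ and $\|\cdot\|_\sigma$, $\sigma>1/2$. Since $M\ge|\ell m|^{1/2}$, we also have
\begin{equation}\label{low}
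|\wh{\cB(f,f)}(k)|\le|k|\,\|f\|_{-1/2}^2\,.
\end{equation}

\begin{lemma}\label{symbol}
If $\vphi\in H^s(\T)$, $s>3/2$, has zero mean, then
\[
\tfrac12\HH[\phi^2]_{xx}+\phi\vphi_{xx}=\HH[\cB(\phi_x,\phi_x)]\,.
\]
\end{lemma}

\begin{proof}
The symmetrized coefficient of $\wh\phi(\ell)\wh\phi(m)$ is $\frac i2(k|k|-\ell|\ell|-m|m|)$ on the left and $ik\ell m/M$ on the right. Both equal $i\ell m$ if $\ell,m>0$, and both equal $ikm$ if $\ell>0>m$ and $k\ge0$. The other cases follow by symmetry.
\end{proof}

From now on we write
\[
\sigma=s-1\,,\qquad u=\phi_x\,,\qquad v=\phi_t\,,
\]
and we take $\|(u,v)\|_\sigma$ as the norm of $\Phi$ in $\cH^s$. By Lemma \ref{symbol}, equation \eqref{eq} is equivalent to
\begin{equation}\label{sys}
u_t=v_x\,,\qquad v_t=\big(\mu u-\cB(u,u)\big)_x\,.
\end{equation}
A solution bounded in $H^\sigma$, $\sigma>1/2$, is Lipschitz in time with values in $H^{\sigma-1}$. By interpolation it satisfies
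\begin{equation}\label{holder}
[u(t_1)-u(t_2)]_0+[v(t_1)-v(t_2)]_0\le C|t_1-t_2|^\gamma\,,
\end{equation}
where $C,\gamma>0$ depend only on $\mu$, $\sigma$ and the bound.

\subsection{Harmonic extension}
On $\Omega=\T\times(0,\infty)$ define
\[
\cP f(x,y)=\sum_{k\ne0}\wh f(k)e^{ikx-|k|y}\,.
\]
We write $U=\cP u$, $V=\cP v$, and so on. The symbol $\iint$ and the norm of $L^2(\Omega)$ refer to the measure $\pi^{-1}dx\,dy$.

\begin{lemma}\label{ext}
Let $f,g,h$ be real with zero mean, $f\in H^\sigma$ with $\sigma>1/2$, and $g,h\in H^{-1/2}$. Then
\begin{equation}\label{tri}
\langle g,h\rangle=\iint\cP g\,\cP h\,,\qquad\langle\cB(f,g),h\rangle=\iint\cP f\,\cP g\,\cP h\,.
\end{equation}
Moreover, $\mu-2\cP f$ takes its values between the minimum and the maximum of $\mu-2f$.
\end{lemma}

\begin{proof}
For trigonometric polynomials use $2\int_0^\infty e^{-2|k|y}dy=1/|k|$ and $2\int_0^\infty e^{-(|k|+|\ell|+|m|)y}dy=1/M$. The general case follows by density. The last claim holds because $\mu-2\cP f$ is the Poisson integral of $\mu-2f$.
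\end{proof}

\subsection{Pointwise inequalities}
Identity \eqref{square} below is the second order case of an identity in \cite{BKP}.

\begin{lemma}\label{pos}
Let $\phi\in H^s(\T)$, $s>3/2$, be real with zero mean, and let $u=\phi_x$. Then
\begin{equation}\label{square}
\cR(u,u)=2\sum_{j\ge1}(2j-1)\Big|\sum_{\ell\ge j}\wh\phi(\ell)e^{i\ell x}\Big|^2\,.
\end{equation}
Consequently, for every integer $J\ge1$,
\begin{equation}\label{lower}
\cR(u,u)\ge\frac{J^2}2\Big(|\phi|-\sum_{|k|<J}|\wh\phi(k)|\Big)_+^2\,,\qquad\text{and in particular}\quad\cR(u,u)\ge\frac{\phi^2}2\,.
\end{equation}
If $u$ is smooth, then also
\begin{equation}\label{upper}
\partial_x^2\,\cR(u,u)\le4\|u\|_{3/2}^2\qquad\text{on }\T\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\ell,m\ge1$ let $r=\min\{\ell,m\}/\max\{\ell,m\}$. Then
\[
\cR(u,u)=2\sum_{\ell,m\ge1}r\,\wh u(\ell)\overline{\wh u(m)}e^{i(\ell-m)x}\,,\qquad r\ell m=\min\{\ell,m\}^2=\sum_{j\le\min\{\ell,m\}}(2j-1)\,,
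\]
which gives \eqref{square}. For \eqref{lower}, keep the terms $j\le J$ and note that twice the real part of the inner sum is $\phi-\sum_{|k|<j}\wh\phi(k)e^{ikx}$.

Next, $(\ell-m)^2r=\ell m-\ell m\,r(2-r)$. Therefore
\[
\partial_x^2\,\cR(u,u)\le-2\Big|\sum_{\ell\ge1}\ell\,\wh u(\ell)e^{i\ell x}\Big|^2+4\sum_{\ell,m\ge1}\min\{\ell,m\}^2|\wh u(\ell)|\,|\wh u(m)|\,.
\]
The kernel $\kappa(\ell,m)=\min\{\ell,m\}^2(\ell m)^{-3/2}$ satisfies $\sum_m\kappa(\ell,m)m^{-1/2}\le2\ell^{-1/2}$. Schur's test now gives \eqref{upper}.
\end{proof}

\section{A priori estimates}\label{apriori}

\subsection{Estimate for the difference of two solutions}
We use a relative energy in the sense of \cite{D}.

\begin{proposition}\label{rel}
Let $(\bar u,\bar v)$ and $(u,v)$ solve \eqref{sys} on $[0,T]$ and be bounded in $H^{\bar\sigma}$ and $H^\sigma$ respectively, with $\bar\sigma>3/2$ and $\sigma>1/2$. Put $u'=u-\bar u$, $v'=v-\bar v$ and
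\begin{equation}\label{defE}
E=\iint\Big(\frac12V'^2+\frac12(\mu-2\bar U)U'^2-\frac13U'^3\Big)\,.
\end{equation}
Then $\dot E=-\iint\bar V_xU'^2$. If moreover $\mu-2\bar u\ge\delta>0$ and $\mu-2u\ge0$ on $[0,T]\times\T$, then
\begin{equation}\label{diff}
\|(u',v')(t)\|_{-1/2}\le C\exp\Big(C\int_0^t[\bar v]_1\,d\tau\Big)\|(u',v')(0)\|_{-1/2}\,,
\end{equation}
where $C$ depends only on $\delta$, $\mu$ and a bound for $\bar u(0)$ and $u(0)$ in $L^\infty$.
\end{proposition}

\begin{proof}
We have $u'_t=v'_x$ and $v'_t=h_x$, where
\begin{equation}\label{defh}
h=\mu u'-2\cB(\bar u,u')-\cB(u',u')\,.
\end{equation}
The functions $U',V'$ are Lipschitz in time with values in $L^2(\Omega)$, and continuous with values in $L^\infty(\Omega)$. So we may differentiate $E$, and \eqref{tri} gives
\[
\dot E=\langle v',h_x\rangle+\langle h,v'_x\rangle-\iint\bar U_tU'^2\,.
\]
The first two terms cancel, since $h,v'\in H^{1/2}$. The total coefficient of $U'^2$ in \eqref{defE} is
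\[
\tfrac12(\mu-2\bar U)-\tfrac13U'=\tfrac13(\mu-2\bar U)+\tfrac16(\mu-2U)\,,
\]
which is at least $\delta/3$ by Lemma \ref{ext}. Gronwall's lemma yields \eqref{diff}.
\end{proof}

For $\bar u=\bar v=0$, the quantity $E$ is the conserved energy of \eqref{sys}.

\subsection{Tame estimate}
Let $\beta\ge1$. A function $p:[1,\infty)\to(0,\infty)$ is called \emph{$\beta$-admissible} if $p(\xi)$ is nondecreasing and $\xi^{-\beta}p(\xi)$ is nonincreasing. We denote by $p(D)$ the multiplier with symbol $p(|k|)$, and by $\Pi_N$ the projection on the frequencies $|k|\le N$.

\begin{proposition}\label{tame}
Let $(u,v)$ solve \eqref{sys} on $[0,T]$ and be bounded in $H^\sigma$, $\sigma>3/2$. Assume that $\mu-2u\ge\delta>0$ on $[0,T]\times\T$ and $\mu-2u(0)\le1/\delta$. If $p$ is $\beta$-admissible, then $X_p=\|p(D)(u,v)\|_{-1/2}$ satisfies
\begin{equation}\label{tameest}
X_p(t)\le CX_p(0)\exp\Big(C\int_0^t([u]_1+[v]_1)\,d\tau\Big)\,,\qquad C=C(\beta,\delta)\,.
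\end{equation}
The same holds, uniformly in $N$, for solutions in the range of $\Pi_N$ of
\begin{equation}\label{gal}
u_t=v_x\,,\qquad v_t=\big(\mu u-\Pi_N\cB(u,u)\big)_x\,.
\end{equation}
\end{proposition}

\begin{proof}
The truncations $\min\{p,n\}$ are $\beta$-admissible, so by monotone convergence we may assume that $p$ is bounded. Then $f=p(D)u$ and $g=p(D)v$ solve
\[
f_t=g_x\,,\qquad g_t=\mu f_x-2\cB(u,f_x)-2w\,,\qquad w=p(D)\cB(u,u_x)-\cB(u,p(D)u_x)\,.
\]
Let $\mathcal E=\iint\big(G^2+(\mu-2U)F^2\big)$. By Lemma \ref{ext}, $\mathcal E\ge\delta X_p^2$ and $\mathcal E(0)\le X_p(0)^2/\delta$. By \eqref{tri} and an integration by parts in $x$,
\begin{align*}
\tfrac12\dot{\mathcal E}&=\iint\big((\mu-2U)(FG)_x-U_tF^2\big)-2\langle w,g\rangle\\
&=\iint\big(2U_xFG-V_xF^2\big)-2\langle w,g\rangle\,.
\end{align*}
Lemma \ref{comm1} gives $\|w\|_{-1/2}\le C[u]_1X_p$. Hence $\dot{\mathcal E}\le C([u]_1+[v]_1)\mathcal E$, and \eqref{tameest} follows. For \eqref{gal} the computation is identical, because $\Pi_Ng=g$.
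\end{proof}

The choice $p(\xi)=\xi^{\sigma+1/2}$ gives $X_p=\|(u,v)\|_\sigma$. As in \cite{KT}, slightly larger weights give compactness. If $\mathcal K\subset H^\sigma$ is compact, choose $N_j\ge2^j$ with $\|\min\{1,|D|/N_j\}f\|_\sigma\le2^{-j}$ for all $f\in\mathcal K$, and put
\begin{equation}\label{weight}
p_{\mathcal K}(\xi)=\xi^{\sigma+1/2}\Big(1+\sum_{j\ge1}\min\{1,\xi/N_j\}\Big)\,.
\end{equation}
This weight is $(\sigma+\frac32)$-admissible, and the norm $\|p_{\mathcal K}(D)\cdot\|_{-1/2}$ is bounded on $\mathcal K$. Since $\xi^{-\sigma-1/2}p_{\mathcal K}(\xi)\to\infty$, the bounded sets for this norm are precompact in $H^\sigma$.

\section{The nonlinear problem}\label{nlpb}

In this section we prove Theorem \ref{th1}, so $\sigma>3/2$. Let $X=\|(u,v)\|_\sigma$ and $X_0=\|\Phi_0\|_{\cH^s}$. We may assume $X_0>0$ in the existence proof. Note that $[u]_1+[v]_1\le CX$.

\subsection{Existence and uniqueness}
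Let $\delta$ be as in (2), and solve the ordinary differential system \eqref{gal} with data $\Pi_N(u^{(0)},v^{(0)})$. For large $N$ we have $3\delta/4\le\mu-2u(0)\le2/\delta$. As long as $\mu-2u\ge\delta/2$, Proposition \ref{tame} and the equation $u_t=v_x$ give
\[
X(t)\le C_1X_0\exp\Big(C_1\int_0^tX\,d\tau\Big)\,,\qquad\|u(t)-u(0)\|_{L^\infty}\le C_1\int_0^tX\,d\tau\,,
\]
with $C_1=C_1(\sigma,\delta)$. By a continuity argument, the bounds $X\le2C_1X_0$ and $\mu-2u\ge\delta/2$ hold on $[0,T]$, where $T=1/(CX_0)$ and $C=C(\sigma,\delta)$.

Now apply \eqref{tameest} with the weight \eqref{weight} for $\mathcal K=\{u^{(0)},v^{(0)}\}$. The approximate solutions take values in a fixed compact subset of $H^\sigma\times H^\sigma$, and they are uniformly Lipschitz in time with values in $H^{\sigma-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^\sigma)$. The limit solves \eqref{sys} and obeys the same bounds. The remaining time regularity follows from the equation.

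Let $(\bar u,\bar v)$ be a solution as in the theorem, and let $(u,v)$ be a solution of class $\cH^{s'}$ that agrees with it at some time. By \eqref{holder}, $\mu-2u>0$ for a short time afterwards, and then \eqref{diff} shows that the two solutions agree during that time. This proves (1). We can therefore define the maximal solution satisfying \eqref{stab}, and (2) holds for it.

\subsection{Continuation}
Assume that $T^*<\infty$ and that both alternatives in (3) fail. The logarithmic form of \eqref{interp}, with $N=(e+X)^{1/(\sigma-3/2)}$, gives
\[
[u]_1+[v]_1\le C\big(1+\|(u,v)\|_{3/2}\big)\log(e+X)\,.
\]
Insert this in \eqref{tameest}, take logarithms and apply Gronwall's lemma. We find that $X$ is bounded on $[0,T^*)$. By (2), the solution can be restarted at any time $t<T^*$ with a lifespan independent of $t$, which contradicts maximality. This proves (3).

\subsection{Continuous dependence}
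Let $(u_n,v_n)$ be the maximal solutions, with lifespans $T_n^*$, for a sequence of data converging to $\Phi_0$ in $\cH^s$. Fix $T<T^*$. Choose $\eta>0$ so small that $\|u_n(t)-u(t)\|_\sigma\le\eta$ implies a fixed positive lower bound for $\mu-2u_n(t)$, for $t\le T$. Let $T_n$ be the supremum of the times $t<\min\{T,T_n^*\}$ such that $\|(u_n-u,v_n-v)\|_\sigma\le\eta$ on $[0,t]$. By (3), $T_n<T_n^*$.

On $[0,T_n]$, estimate \eqref{diff} shows that the difference tends to zero uniformly in $H^{-1/2}$. Estimate \eqref{tameest}, with the weight \eqref{weight} of the compact set formed by all the data, shows that the difference stays in a fixed compact subset of $H^\sigma\times H^\sigma$. So it tends to zero uniformly in $H^\sigma$. Hence $T_n=T$ for large $n$, and (4) follows. \qed

\section{Generic non-existence}\label{nonex}

In this section we prove Theorem \ref{th2}, so $\sigma>1/2$. Let $\cF_n$ be the set of data that have a solution on $[0,1/n]$ with $\|(u,v)(t)\|_\sigma\le n$ for all $t$. Then $\cD^s=\bigcup_n\cF_n$. Such solutions form a precompact family in $C([0,1/n];H^{\sigma'})$ for $1/2<\sigma'<\sigma$, and uniform limits again solve \eqref{sys} with the same bound. Hence $\cF_n$ is closed.

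Call a datum \emph{unstable} if $\min(\mu-2u^{(0)})<0$. Unstable data form an open set. This set is dense in $\cH^s\setminus\cS^s$, as one sees by adding $\eta\cos(x-x_0)$ to $u^{(0)}$, where $x_0$ is a maximum point. It therefore suffices to prove that $\cF_n$ contains no ball of unstable data and, for $s\le5/2$, no ball of stable data. In each case we assume that it contains one and derive a contradiction.

\subsection{Unstable data}
We use the Hadamard instability at high frequency; compare \cite{M} for local equations. Let $(u^{(0)},v^{(0)})$ be the center of the ball. For a small fixed $\rho>0$ and $\lambda\in\mathbb N$, let $(u_\lambda,v_\lambda)$ be a solution bounded by $n$ with data $(u^{(0)},v^{(0)}+2\rho\lambda^{-\sigma}\cos\lambda x)$. Put
\[
\zeta_{\lambda,j}(\tau)=\lambda^\sigma\,\wh u_\lambda(\tau/\lambda,\lambda+j)\,,\qquad|j|\le\lambda/2\,,\quad0\le\tau\le\lambda/n\,.
\]
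Then $\sum_j|\zeta_{\lambda,j}|^2\le4^\sigma n^2$ and
\begin{equation}\label{zeta}
\ddot\zeta_{\lambda,j}=-(1+j/\lambda)^2\Big(\mu\zeta_{\lambda,j}-\lambda^\sigma\wh{\cB(u_\lambda,u_\lambda)}(\tau/\lambda,\lambda+j)\Big)\,.
\end{equation}
The right-hand side is bounded. So along a subsequence $\zeta_{\lambda,j}\to\zeta_j$ in $C^1_{\rm loc}([0,\infty))$ for each $j$. Since $u^{(0)},v^{(0)}\in H^\sigma$, we have $\zeta_j(0)=0$ and $\dot\zeta_j(0)=i\rho\delta_{j0}$.

Fix $j$ and $K\ge1$, and expand the last term of \eqref{zeta} by \eqref{defB}. In each product one of the two frequencies has modulus at least $\lambda/4$. Hence the terms with $\min\{|\ell|,|m|\}>K$ contribute at most $Cn^2K^{1/2-\sigma}$. In the other terms the symbol tends to $1$, and by \eqref{holder} their sum tends to $2\sum_{|m|\le K}\wh{u^{(0)}}(m)\zeta_{j-m}$.

Letting $K\to\infty$, we find that $\zeta(\tau,x)=\sum_j\zeta_j(\tau)e^{ijx}$ is bounded in $L^2(\T)$ for $\tau\ge0$ and solves
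\[
\zeta_{\tau\tau}=(2u^{(0)}(x)-\mu)\,\zeta\,,\qquad\zeta(0)=0\,,\quad\zeta_\tau(0)=i\rho\,.
\]
On the nonempty open set where $\kappa(x)^2:=2u^{(0)}(x)-\mu>0$, this gives $\zeta=i\rho\,\kappa^{-1}\sinh(\kappa\tau)$, which is unbounded in $L^2$. This contradiction proves Theorem \ref{th2}(1).

\subsection{Stable data, $s=5/2$}
We adapt the Riccati argument of Lax \cite{L}. Fast shock formation was used in a similar way for the Burgers equation in $H^{3/2}$ in \cite{LPS}.

After shrinking the ball, we may assume that its center $(u^{(0)},v^{(0)})$ is smooth and that its data are uniformly stable. By \eqref{holder} there are $T_0,\delta>0$ such that all the corresponding solutions bounded by $n$ satisfy $\delta\le\mu-2u\le1/\delta$ on $[0,T_0]\times\T$. For smooth data in the ball, Theorem \ref{th1}(1) and (3) show that this solution is smooth on $[0,T_0]$.

Let $c=(\mu-2u)^{1/2}$, $\mathbb D=\partial_t-c\,\partial_x$ and $\omega=v_x+cu_x$. The second equation of \eqref{sys} reads $v_t=c^2u_x+\cR(u,u)_x$, and a direct computation gives
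\[
\mathbb Dc=2u_x-\omega/c\,,\qquad\mathbb D\omega=-u_x\omega/c+\cR(u,u)_{xx}\,.
\]
By \eqref{upper}, the function $z=c^{1/2}\omega$ therefore satisfies
\[
\mathbb Dz=-\tfrac12c^{-5/2}z^2+c^{1/2}\cR(u,u)_{xx}\le-C^{-1}z^2+C\,,
\]
where $C$ depends only on $\delta$ and $n$. Now take the smooth data
\[
\Big(u^{(0)},\ v^{(0)}-\rho\sum_{k=2}^N\frac{\sin kx}{k^2\log k}\Big)\,.
\]
For small $\rho>0$ they lie in the ball for all $N$, since $\sum(k\log^2k)^{-1}<\infty$. On the other hand $z(0,0)\to-\infty$ as $N\to\infty$. For large $N$, $z$ tends to $-\infty$ before time $T_0$ along the characteristic issuing from $x=0$. This is a contradiction.

\subsection{Stable data, $3/2<s<5/2$}
Here a solution could survive the blow-up of $z$, so we work two derivatives lower and use \eqref{lower}. We may assume that the center of the ball is smooth. Let $(\bar u,\bar v)$ be its smooth solution on an interval $[0,T_0]$, and let $c=(\mu-2\bar u)^{1/2}>0$.

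For integers $K\ge2$ and $\lambda\ge1$ define
\[
\theta(x)=(\log K)^{-1/2}\sum_{\lambda<k\le K\lambda}\frac{\cos kx}k\,,\qquad a=\rho\lambda^{-\sigma-1/2}\,,\qquad T_\lambda=\frac1{a\lambda^2}\,.
\]
Then
\[
\|\theta\|_{1/2}\le1\,,\quad\|\theta\|_0\le\lambda^{-1/2}\,,\quad\|\theta\|_{\sigma+1}\le(K\lambda)^{\sigma+1/2}\,,\quad\lim_{\lambda\to\infty}\theta(0)=\sqrt{\log K}\,.
\]
Since $1/2<\sigma<3/2$, we have $a\lambda\to0$ and $T_\lambda\to0$ as $\lambda\to\infty$. We perturb the center by
\[
u'(0)=a\theta_x\,,\qquad v'(0)=a\big(c(0,\cdot)\theta\big)_x\,.
\]
If $\rho=\rho(K)>0$ is small, these data lie in the ball for all $\lambda$. Let $(\bar u+u',\bar v+v')$ be a corresponding solution bounded by $n$.

All estimates below are uniform on $[0,T_\lambda]$ and hold for $\lambda$ large. Constants denoted by $C_0$ depend only on $\mu$, $\sigma$ and $(\bar u,\bar v)$, and \emph{not on $K$}. Constants $C$, and the symbols $O$ and $o$ as $\lambda\to\infty$, may also depend on $K,\rho,n$.

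\smallskip
\emph{Step 1: energy bounds.} By \eqref{holder}, $\|u'\|_{L^\infty}=o(1)$, so \eqref{diff} applies. Together with the bound in $H^\sigma$ and \eqref{interp} for $N=\lambda$, it gives
\begin{equation}\label{s1}
\|(u',v')\|_{-1/2}\le C_0a\,,\qquad\|(u',v')\|_\sigma\le Ca\lambda^{\sigma+1/2}\,,\qquad[u']_0\le Ca\lambda\,.
\end{equation}

\emph{Step 2: low frequencies.} Let $\phi'=\partial_x^{-1}u'$, $\chi'=\partial_x^{-1}v'$ and $f_\pm=\chi'\pm c\phi'$. These functions are $C^1$ in $(t,x)$. We have $\phi'_t=\chi'_x$ and $\chi'_t=h$, with $h$ as in \eqref{defh}. Hence
\begin{equation}\label{transp}
(\partial_t\mp c\,\partial_x)f_\pm=\mathcal L_\pm\phi'-\cB(u',u')\,,\qquad\mathcal L_\pm\psi=2\cR(\bar u,\psi_x)\pm(c_t\mp cc_x)\psi\,.
\end{equation}
Introduce the norm
\[
\|f\|_*^2=\sum_k(1+k^2/\lambda^2)^{-2}|\wh f(k)|^2\,.
\]
The coefficient of $\wh{\bar u}(\ell)\wh\psi(m)$ in $\cR(\bar u,\psi_x)$ has modulus at most $|\ell|$. So $|\wh{\mathcal L_\pm\psi}|$ is dominated by the convolution of $|\wh\psi|$ with a fixed rapidly decreasing sequence. By Peetre's inequality, $\mathcal L_\pm$ is bounded for $[\cdot]_0$ and $\|\cdot\|_*$ with norm at most $C_0$. The same is true of multiplication by $1/c$.

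The flows of $\partial_t\mp c\,\partial_x$ are also bounded for $\|\cdot\|_*$, uniformly in $\lambda$. Indeed, their adjoints have the form $\psi\mapsto\Gamma_x\,(\psi\circ\Gamma)$ with smooth diffeomorphisms $\Gamma$. By the chain rule, these are uniformly bounded for $\|\psi\|_{L^2}+\lambda^{-2}\|\psi_{xx}\|_{L^2}$, which is equivalent to the dual norm.

By \eqref{low} and \eqref{s1}, $\|\cB(u',u')\|_*\le C_0\lambda^{3/2}a^2$. Also $\|f_\pm(0)\|_0\le C_0a\lambda^{-1/2}$ and $\phi'=(f_+-f_-)/2c$. Duhamel's formula and Gronwall's lemma give
\[
\|f_\pm\|_*+\|\phi'\|_*\le C_0\big(a\lambda^{-1/2}+T_\lambda\lambda^{3/2}a^2\big)\le C_0a\lambda^{-1/2}\,.
\]
Using \eqref{s1} for the frequencies $|k|>\lambda$, we conclude that
\begin{equation}\label{s2}
\sum_{|k|\le\lambda}\big(|\wh{\phi'}(k)|+|\wh{f_-}(k)|\big)\le C_0a\,,\qquad\|\phi'\|_0=o(a)\,,\qquad[\phi']_0\le Ca\,.
\end{equation}

\emph{Step 3: the wave travels in one direction.} We claim that $g=v'-cu'$ satisfies
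\begin{equation}\label{s3}
[g]_0=o(a\lambda)\,.
\end{equation}
With $E$ as in \eqref{defE}, and $c$ regarded as independent of $y$, put
\[
\mathcal G=E-\iint cU'V'=\frac12\iint(V'-cU')^2+\iint\Big((\bar u-\bar U)U'^2-\frac13U'^3\Big)\,.
\]
We have $|\bar u-\bar U|\le C_0y$ and $\iint yU'^2=\frac12\|\phi'\|_0^2$. So the last integral in $\mathcal G$ is $o(a^2)$, by \eqref{s1} and \eqref{s2}.

We next show that $\dot{\mathcal G}=O(a^2)$. Proposition \ref{rel} gives $\dot E=O(a^2)$. Let $W=(\mu-2\bar U)U'-U'^2$. By \eqref{tri}, $W-\cP h$ is orthogonal in $L^2(\Omega)$ to the range of $\cP$. In particular $\|\cP h\|_{L^2(\Omega)}\le\|W\|_{L^2(\Omega)}\le Ca$. Since $U'_t=V'_x$ and $V'_t=(\cP h)_x$, integration by parts gives
\begin{align*}
\frac d{dt}\iint cU'V'&=-\iint cU'_x\,\cP h+O(a^2)\\
&=-\iint cU'_xW+\iint\big(cU'_x-\cP(cu'_x)\big)(W-\cP h)+O(a^2)\,.
\end{align*}
The first integral is $O(a^2)$ after one more integration by parts in $x$. The second is $O(a^2)$ by Lemma \ref{comm2}, because $\|u'_x\|_{-3/2}=\|u'\|_{-1/2}$.

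Since $T_\lambda\to0$, it follows that $\iint(V'-cU')^2$ changes by $o(a^2)$ on $[0,T_\lambda]$. By Lemma \ref{comm2} again,
\[
\|V'-cU'-\cP g\|_{L^2(\Omega)}\le C\|u'\|_{-3/2}\le C\|\phi'\|_0=o(a)\,.
\]
The mean of $g$ equals that of $c_x\phi'$, so it is $o(a)$. At $t=0$ we have $g=ac_x\theta$, which is $o(a)$ in $L^2$. Hence $\|g\|_{-1/2}=o(a)$ on $[0,T_\lambda]$. Now apply \eqref{interp} with $N=A\lambda$ and use \eqref{s1}. This gives $\limsup\,[g]_0/(a\lambda)\le CA^{1/2-\sigma}$ for every $A\ge1$, which proves \eqref{s3}.

Since $\partial_xf_-=g-c_x\phi'$, estimates \eqref{s2} and \eqref{s3} imply
\begin{equation}\label{s4}
\|f_-\|_{L^\infty}\le C_0a+\lambda^{-1}[\partial_xf_-]_0\le C_0a\,.
\end{equation}

\emph{Step 4: a Riccati inequality.} At a maximum point of $f_+(t,\cdot)$ we have
\[
0=\partial_xf_+=g+2cu'+c_x\phi'\,,
\]
so $u'=o(a\lambda)$ there. Also $\mathcal L_+\phi'=O(a)=o(a^2\lambda^2)$. At such a point, \eqref{transp}, \eqref{lower} with $J=\lambda$, and \eqref{s2} give
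\[
\partial_tf_+=\cR(u',u')+o(a^2\lambda^2)\ge\frac{\lambda^2}2\big(|\phi'|-C_0a\big)_+^2-o(a^2\lambda^2)\,.
\]
Let $Y(\tau)=a^{-1}\max_xf_+(\tau T_\lambda,x)$ for $0\le\tau\le1$. Using $\phi'=(f_+-f_-)/2c$ and \eqref{s4}, we obtain
\[
\dot Y\ge C_1^{-1}(Y-C_1)_+^2-1\,,\qquad Y(0)\ge2c(0,0)\sqrt{\log K}-o(1)\,,
\]
with a constant $C_1\ge1$ that does not depend on $K$. Choose $K$, and then $\lambda$, so large that $Y(0)\ge5C_1$. Then $Z=Y-C_1$ satisfies $\dot Z\ge Z^2/(2C_1)$ and $Z(0)\ge4C_1$, so it becomes infinite by $\tau=1/2$. This is impossible, since $f_+$ is continuous on $[0,T_\lambda]\times\T$. Theorem \ref{th2} is proved. \qed

\section{Growth and breakdown of solutions}\label{life}

\subsection{Proof of Theorem \ref{th4}}
By Lemma \ref{symbol}, equation \eqref{hiz} reads
\[
\phi_t=\cB(\phi_x,\phi_x)=\phi_x^2-\cR(\phi_x,\phi_x)\,.
\]
As in \eqref{holder}, it follows that $\phi\in C^1([0,T]\times\T)$. Let $Y(t)=\max_x(-\phi(t,x))$. Then $Y(0)>0$, since $\phi(0,\cdot)$ is nonzero with zero mean. At a maximum point $\phi_x=0$, so \eqref{lower} gives $\dot Y\ge Y^2/2$. Hence $T<2/Y(0)$. \qed

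\subsection{Proof of Theorem \ref{th3}(1) and (2)}
We may assume $\alpha<1$. The substitution $\vphi(t,x)=\mu\tilde\vphi(\sqrt\mu\,t,x)$ reduces us to $\mu=1$; the resulting constant factors are harmless, because the condition on $\alpha$ is open. Write
\[
\eps^\alpha=\eps K^{s-1/2}\,,\qquad K=\eps^{-\nu}\,,\qquad0<\nu<1/3\,.
\]
Let $f_\pm=\partial_x^{-1}v\pm\phi$. These functions have zero mean and do not both vanish at $t=0$. The symmetry $\vphi(t,x)\mapsto\vphi(t,-x)$ exchanges them up to reflection. So we may assume that $\max f_+(0,\cdot)=\eps Y_0$, with $Y_0>0$ depending only on $\Psi$. We take $L=9/Y_0$.

Suppose that $\|\Phi(t)\|_{\cH^s}\le\eps^\alpha$ for all $t<\min\{T^*,L/\eps\}$, along a sequence $\eps\to0$. Proposition \ref{rel} with $\bar u=\bar v=0$ gives $\|f_\pm\|_{1/2}\le C\eps$. By \eqref{interp} with $N=K$,
\begin{equation}\label{W}
[f_\pm]_0\le C\eps|\log\eps|\,,\qquad[f_\pm]_1\le C\eps K\,,\qquad[f_\pm]_2\le C\eps K^2\,.
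\end{equation}
In particular $\|u\|_{L^\infty}=o(1)$, so $T^*>L/\eps$ by Theorem \ref{th1}(3).

Put $u_\pm=\pm\frac12\partial_xf_\pm$, so that $u=u_++u_-$. With $b=\cB(u,u)$ and $\mathbb D=\partial_t-\partial_x$, system \eqref{sys} gives
\[
\mathbb Df_+=-b\,,\quad\mathbb Df_-=4u_--b\,,\quad\mathbb Du_+=-\tfrac12b_x\,,\quad\mathbb Du_-=-2\partial_xu_-+\tfrac12b_x\,.
\]
We remove the nonresonant terms by a normal form, in the spirit of \cite{S}. The function
\[
F=f_++\tfrac12\cB(u_+,f_-)-\tfrac12\partial_x^{-1}\cB(u_-,u_-)
\]
satisfies
\[
\mathbb DF=-\cB(u_+,u_+)-\tfrac14\cB(b_x,f_-)-\tfrac12\cB(u_+,b)-\tfrac12\partial_x^{-1}\cB(u_-,b_x)\,.
\]
The symbol of $\partial_x^{-1}\cB$ has modulus at most $1/M\le1/|m|$. Hence, by \eqref{W}, the three cubic terms are $O(\eps^3K^3|\log\eps|)=o(\eps^2)$ in $L^\infty$. Similarly,
\[
[F-f_+]_1=O(\eps^2K^2|\log\eps|)=o(\eps)\,.
\]
At a maximum point of $F(t,\cdot)$ we thus have $u_+=o(\eps)$, and \eqref{lower} gives
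\[
F_t=\cR(u_+,u_+)+o(\eps^2)\ge\tfrac18f_+^2-o(\eps^2)\,.
\]
So $Y(\tau)=\eps^{-1}\max_xF(\tau/\eps,x)$ satisfies
\[
\dot Y\ge\tfrac18(Y-o(1))_+^2-o(1)\quad\text{on }[0,L]\,,\qquad Y(0)=Y_0+o(1)\,.
\]
It must become infinite by $\tau=8/Y_0+o(1)<L$. This contradiction proves (1).

For (2), apply (1) with a smooth $\Psi$ and some $\alpha<1$. This gives arbitrarily small data whose norm grows by an arbitrarily large factor. For $\lambda\in\mathbb N$, the scaling $\vphi\mapsto\lambda^{-1}\vphi(\lambda t,\lambda x)$ preserves \eqref{eq} and \eqref{stab}, and it multiplies the $\cH^s$ norm by $\lambda^\sigma$. It remains to choose $\lambda$ so that the initial norm lies in $[2^{-\sigma}\eta,\eta]$. \qed

\subsection{Proof of Theorem \ref{th3}(3)}
The lower bound follows from Theorem \ref{th1}(2). For the upper bound we use a variant of Levine's concavity argument \cite{Le}. Let $J=\|\phi\|_{-1/2}$ and $J_0=J(0)>0$. Since $\mu-2u$ is positive with mean $\mu$, we have $|\wh u(k)|\le\mu/2$. Hence $J\le\mu$ on $[0,T^*)$.

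Let $E$ be the conserved energy. By \eqref{sys} and \eqref{tri},
\[
J\ddot J+\dot J^2=\iint(V^2-\mu U^2+U^3)=\iint\Big(\frac52V^2+\frac\mu2U^2\Big)-3E\ge\frac52\dot J^2-3E\,.
\]
So $Z=2E-\dot J^2$ satisfies $J\ddot J\ge-\frac32Z$. It follows that $J^{-3}Z$ is nonincreasing as long as $\dot J>0$. Now $\dot J(0)=AJ_0$, and $Z(0)=\iint(\mu U^2-\frac23U^3)_{|t=0}$ is nonnegative and independent of $A$. For large $A$, as long as $\dot J>0$, we therefore have
\[
\dot J^2\ge A^2J_0^2-Z(0)(\mu/J_0)^3\ge A^2J_0^2/4\,.
\]
By continuity, $\dot J\ge AJ_0/2$ on all of $[0,T^*)$. Thus $T^*\le2\mu/(AJ_0)$. \qed

\appendix
\section{Two commutator estimates}\label{app}

\begin{lemma}\label{comm1}
If $p$ is $\beta$-admissible and $u$ has zero mean, then
\[
\|p(D)\cB(u,u_x)-\cB(u,p(D)u_x)\|_{-1/2}\le C_\beta\,[u]_1\,\|p(D)u\|_{-1/2}\,.
\]
\end{lemma}

\begin{proof}
For $1\le\xi_1\le\xi_2$, admissibility gives
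\[
0\le p(\xi_2)-p(\xi_1)\le p(\xi_2)\big(1-(\xi_1/\xi_2)^\beta\big)\le\beta\,p(\xi_2)(\xi_2-\xi_1)/\xi_2\,.
\]
Let $k=\ell+m\ne0$ and $n=\max\{|\ell|,|m|\}$. Then $\max\{|k|,|m|\}\ge M/2$ and $n\le M\le2n$. Therefore
\[
|k|^{-1/2}\frac{|k|}M\big|p(|k|)-p(|m|)\big|\,|m|\le2\beta\frac{p(M)|\ell m|}{M^{3/2}}\le2^{\beta+1}\beta\,\frac{p(n)}{n^{1/2}}\min\{|\ell|,|m|\}\,.
\]
The estimate follows from Young's inequality for convolutions.
\end{proof}

\begin{lemma}\label{comm2}
If $c=c(x)$ is smooth and $f\in H^{-1/2}(\T)$ has zero mean, then
\[
\|c\,\cP f-\cP(cf)\|_{L^2(\Omega)}\le C\,[c]_{3/2}\,\|f\|_{-3/2}\,.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to treat $c=e^{ijx}$ with $j\ne0$. The function to be estimated is then
\[
\sum_{\ell\ne0}\wh f(\ell)e^{i(\ell+j)x}d_\ell(y)\,,\qquad d_\ell(y)=e^{-|\ell|y}-{\bf 1}_{\{\ell+j\ne0\}}\,e^{-|\ell+j|y}\,.
\]
If $\ell+j\ne0$, then $|\ell|\le2|j|\,|\ell+j|$, and
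\[
\int_0^\infty d_\ell^2\,dy=\frac{(|\ell|-|\ell+j|)^2}{2|\ell|\,|\ell+j|\,(|\ell|+|\ell+j|)}\le\frac{|j|^3}{|\ell|^3}\,.
\]
If $\ell=-j$, the integral equals $1/(2|\ell|)$ and obeys the same bound. Parseval's identity in $x$ completes the proof.
\end{proof}

\end{document}
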